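# Stable Fragments and Varieties over Words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kufleitner and Lauser gave syntactic conditions under which a fragment of monadic second-order logic over finite words defines a positive $\mathcal C$-variety. We replace these conditions by a strictly weaker one, called $\mathcal C$-stability, and we prove a converse. The languages of an arbitrary fragment are closed under residuals if and only if they are the languages of a $\mathcal C_{lp}$-stable fragment. A fragment of first-order logic with modular quantifiers defines a positive variety if and only if it is equivalent to a $\mathcal C_{all}$-stable fragment; in particular, successor and modular predicates can then be eliminated.

We also show that no effective criterion can be both necessary and sufficient. For fragments given by finite automata, it is undecidable whether they define a positive $\mathcal C$-variety. Closure under complement and closure under shuffle are undecidable as well.

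## 1. Introduction

Monadic second-order logic over finite words defines the regular languages [3], and its first-order part defines the languages with aperiodic syntactic monoids [11, 14]. The second result is the model for many characterizations of smaller logics. Before looking for such a characterization, one needs to know that the definable languages form a variety in the sense of Eilenberg [5], or at least a positive variety [13] or a $\mathcal C$-variety [15].

Straubing [15] proved this for first-order logic with restrictions on quantifier depth, variables, predicates and quantifiers. Kufleitner and Lauser [9] introduced an axiomatic notion of *fragment*. Their main theorem says that a fragment defines a positive $\mathcal C$-variety if it satisfies some additional closure conditions concerning order, successor, modular counting and set variables. This approach was continued in Lauser's thesis [10], and Huschenbett and Kufleitner [7] gave Ehrenfeucht-Fraïssé games for first-order fragments. The conditions of [9] are only sufficient, and we are not aware of an earlier converse.

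In this paper we ask which fragments define varieties. We introduce a syntactic operation called *placement*, and we call a fragment $\mathcal C$-stable if it is closed under this operation and uses only predicates suited to $\mathcal C$. Theorem 1 shows that stability is sufficient. It also shows that stability is necessary, up to equivalence of fragments, in the following cases:

- for length-preserving morphisms and all fragments;
- for arbitrary morphisms and all fragments without set variables;
- for each of the five usual categories and all fragments whose numerical predicates are among $<,\le,=$;
- for length-multiplying morphisms, unless the fragment combines modular quantifiers with successor-like predicates.

The remaining combinations are left open. The main theorem of [9] follows after two small amendments. Section 4 gives a fragment whose languages form a variety which cannot be obtained from that theorem by any choice of fragment.

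The conclusion of [9] asks for a syntactic object attached to a fragment which would answer questions such as closure under complement or shuffle. A natural candidate is an automaton for the quantifier sequences of the fragment. Theorem 2 shows that both questions are undecidable when this automaton is finite, and so is the property of defining a positive $\mathcal C$-variety.

The sufficiency proof uses the phantom positions and offsets of [9]. The new ingredient for the converse is a translation in the opposite direction. Moving numerical information into the alphabet is a familiar device, see [4], and our use of distinct variables to keep branches apart is close to the quantifier forests of He [6]. The elimination of predicates is a statement of Crane Beach type [2]; see [1] for particular fragments with regular predicates. The longer proofs are given in the appendix.

## 2. Preliminaries

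Alphabets are finite nonempty subsets of a countably infinite set of letters. The *residuals* of $L\subseteq A^*$ are the languages $u^{-1}Lv^{-1}=\{w\mid uwv\in L\}$. A *category* is a family of morphisms between finitely generated free monoids which contains the identities and is closed under composition. The five usual categories are $\mathcal C_{all}$, $\mathcal C_{ne}$ (non-erasing), $\mathcal C_{lm}$ (length-multiplying), $\mathcal C_{lr}$ (length-reducing) and $\mathcal C_{lp}$ (length-preserving). The images of the letters have, respectively, arbitrary lengths, positive lengths, one common positive length, length at most one, and length one. A *positive $\mathcal C$-variety* is a class of regular languages closed under finite unions, finite intersections, residuals and inverse $\mathcal C$-morphisms.

**Logic over Words.** Positions are numbered from 1. The *plain* atoms are $\top$, $\bot$ and the label predicates $\lambda(x)=a$. We write $\lambda(x)\in S$ for $\bigvee_{a\in S}\lambda(x)=a$. The other atoms are $x\in X$ and the following *numerical* predicates:

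- the *order predicates* $x=y$, $x<y$, $x\le y$;
- the *local predicates* $\mathrm{suc}(x,y)$, $\min(x)$, $\max(x)$ and $\mathrm{empty}$;
- the *modular predicates* $x\equiv r \pmod q$ and $\mathrm{len}\equiv r\pmod q$, where $\mathrm{len}$ is the length of the word.

Formulae are built using $\neg,\vee,\wedge$, the *ordinary* quantifiers $\exists x,\forall x$, the *modular* quantifiers $\exists^{r\bmod q}x$, and the *set* quantifiers $\exists\bar X,\forall\bar X$, which bind a tuple of set variables. All moduli are at least 2, and remainders are read modulo $q$. Compared with [9], we have added $\mathrm{len}$ and tuples, and we omit the degenerate moduli $0$ and $\pm1$. The formulae without set variables form the class FOMOD.

A sentence $\varphi$ defines a language $L_A(\varphi)$ over each alphabet $A$. For a set $\mathcal F$ of formulae, $\mathcal L(\mathcal F)$ is the class of languages defined by its sentences. We say that $\mathcal F$ *contains* a predicate or quantifier if one of its formulae uses it.

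**Fragments.** A *context* $\mu$ is a formula with one hole and no label predicates.

**Definition 1** *A* fragment *is a nonempty set $\mathcal F$ of formulae such that for all contexts $\mu$:*

1. *If $\mu(\varphi)\in\mathcal F$, then $\mu(\alpha)\in\mathcal F$ for every plain atom $\alpha$.*
2. *Each of $\mu(\varphi\vee\psi)$ and $\mu(\varphi\wedge\psi)$ is in $\mathcal F$ if and only if both $\mu(\varphi)$ and $\mu(\psi)$ are.*
3. *If $\mu(Qx\,\varphi)\in\mathcal F$, where $Qx$ is ordinary and $x$ is not free in $\varphi$, then $\mu(\varphi)\in\mathcal F$.* ◇

This is the definition of [9], except that condition 3 is stated there only for $\exists$. The omission was pointed out in [7].

A *path* is a formula $\rho\alpha$, where $\rho$ is a sequence of quantifiers and negations and $\alpha$ is an atom. The paths of a formula are obtained by reading the branches of its parse tree and skipping $\vee$ and $\wedge$. A path is *derived* from $\rho\alpha$ if it arises in one of two ways:

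- **(D1)** Delete from $\rho$ some ordinary quantifiers which bind no variable of $\alpha$.
- **(D2)** Take a prefix of $\rho$, delete some ordinary quantifiers, and append a plain atom.

**Lemma 1** *A formula belongs to a fragment if and only if all its paths do. The smallest fragment $\langle\Phi\rangle$ containing a nonempty set $\Phi$ consists of the formulae all of whose paths are derived from paths of formulae in $\Phi$.*

*Proof:* By condition 2 and induction on $\varphi$, we have $\rho\varphi\in\mathcal F$ if and only if $\rho p\in\mathcal F$ for all paths $p$ of $\varphi$. By conditions 1 and 3, fragments are closed under (D1) and (D2). Conversely, two derivations in succession amount to one. Hence the formulae described in the statement satisfy Definition 1. □

A *head* is a formula $\neg^j\alpha$ or $\neg^jQ\,\theta$, where $j\ge0$, $\alpha$ is an atom and $Q$ is a quantifier. De Morgan's laws, applied without cancelling double negations, do not change the set of paths. We may therefore assume that a formula, and the scope of each of its quantifiers, is a positive Boolean combination of heads.

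## 3. Stable Fragments and $\mathcal C$-varieties

We want to evaluate a sentence in $u\,h(w)\,v$ while looking only at $w$. A *frame* $(m,D,n)$ records $m=|u|$, $n=|v|$ and the nonempty set $D$ of nonzero lengths of the images of letters under $h$.

The *outer places* of the frame are $\mathsf l_1,\dots,\mathsf l_m$ and $\mathsf r_1,\dots,\mathsf r_n$. They stand for the positions of $u$ and $v$. The *inner places* are the pairs $P=(k,d)$ with $k\in D$ and $1\le d\le k$, ordered lexicographically. Such a place is *first* if $d=1$ and *last* if $d=k$. If the $i$-th letter of $w$ has an image of length $k$, then $\langle i,P\rangle$ denotes the $d$-th position of this image in $u\,h(w)\,v$.

**Definition 2** *Fix a sentence $\varphi$ and a frame, with $D=\{k\}$ if $\varphi$ uses a modular predicate. A* placement *$\pi$ assigns a place to every occurrence of an ordinary or modular quantifier in $\varphi$. A modular quantifier also receives a sign $+$ or $-$ if its place is outer, and a new remainder if its place is inner. If the frame has only one place, the new remainder must equal the old one.* ◇

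The sentence $\varphi^\pi$ is obtained as follows. Quantifiers with outer places are deleted, except that those with sign $-$ are replaced by a negation. Modular quantifiers with inner places get their new remainders. In set quantifiers, each variable $X$ is replaced by fresh variables $X_P$, one for each inner place $P$.

In an atom, let $P$ and $P'$ be the places of the quantifiers binding $x$ and $y$. If $P$ is inner, then $\lambda(x)=a$ is kept and $x\in X$ becomes $x\in X_P$. If $P$ is outer, both become $\bot$. Numerical atoms are rewritten by the following table.

| Atom | Replacement |
|---|---|
| $x=y$ | $x=y$ if $P=P'$ is inner |
| $x<y$, both places inner | $x\le y$ if $P<P'$, otherwise $x<y$ |
| $x\le y$, both places inner | $x\le y$ if $P\le P'$, otherwise $x<y$ |
| $\mathrm{suc}(x,y)$ | $\mathrm{suc}(x,y)$ if $P$ is last and $P'$ is first |
| | $x=y$ if $P=(k,d)$ and $P'=(k,d+1)$ |
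| | $\min(y)$ if $P=\mathsf l_m$ and $P'$ is first |
| | $\max(x)$ if $P$ is last and $P'=\mathsf r_1$ |
| | $\mathrm{empty}$ if $P=\mathsf l_m$ and $P'=\mathsf r_1$ |
| $\min(x)$, $m=0$ | $\min(x)$ if $P$ is first; $\mathrm{empty}$ if $P=\mathsf r_1$ |
| $\max(x)$, $n=0$ | $\max(x)$ if $P$ is last; $\mathrm{empty}$ if $P=\mathsf l_m$ |
| $\mathrm{empty}$, $m=n=0$ | $\mathrm{empty}$ |
| $x\equiv r$ | $m+k(x-1)+d\equiv r$ if $P=(k,d)$ |
| | $m+k\cdot\mathrm{len}+j\equiv r$ if $P=\mathsf r_j$ |
| $\mathrm{len}\equiv r$ | $m+k\cdot\mathrm{len}+n\equiv r$ |

The congruences modulo $q$ are written in solved form, that is, as a constant or as one modular predicate with modulus $q/\gcd(k,q)$. In all cases not listed, the frame and the places determine the truth value of the atom, and it is replaced by that constant. Inspection of the table gives the following.

**(∗)** Let $\alpha$ be a numerical atom. Suppose $h$ is non-erasing if $\alpha$ is local, and length-multiplying if $\alpha$ is modular. Put each variable with an outer place at that place, and each variable $x$ with an inner place $P$ at some position $\langle i_x,P\rangle$. Then $\alpha$ holds in $u\,h(w)\,v$ if and only if its replacement holds in $w$ with $x$ at $i_x$.

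A *variant* of a sentence is obtained by renaming bound variables, splitting set quantifiers into sequences of set quantifiers, and replacing modular predicates by equivalent disjunctions of modular predicates. Variants define the same languages.

**Definition 3** *A fragment $\mathcal F$ is* $\mathcal C$-stable *if the following hold:*

1. *If $\mathcal F$ contains a local predicate, then $\mathcal C\subseteq\mathcal C_{ne}$. If it contains a modular predicate, then $\mathcal C\subseteq\mathcal C_{lm}$.*
2. *If $\varphi\in\mathcal F$ is a sentence and $\pi$ is a placement for a frame $(m,D,n)$, where $D$ comes from a $\mathcal C$-morphism, then $\mathcal F$ contains a variant of $\varphi^\pi$.* ◇

The main theorem rests on three propositions, proved in Appendices A to C.

**Proposition 1** *For every category $\mathcal C$, every $\mathcal C$-stable fragment defines a positive $\mathcal C$-variety.* □

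The next proposition controls the whole fragment generated by $\varphi^\pi$. A sentence is *clean* if its quantifiers bind pairwise different variables.

**Proposition 2** *Let $\varphi$ be a sentence in a fragment $\mathcal F$, and let $\pi$ be a placement for a frame $(m,\{k\},n)$. If $m=n=0$ and $k>1$, assume that $\varphi$ does not use both a modular quantifier and a local predicate. Let $\psi$ be a clean renaming of $\varphi^\pi$. Then every language in $\mathcal L(\langle\psi\rangle)$ has the form $h^{-1}(u^{-1}Kv^{-1})$, where $K\in\mathcal L(\mathcal F)$ and $h$ maps letters to words of length $k$.* □

For $L\subseteq A^*$ and a new letter $e$, let $L_e$ be the inverse image of $L$ under the morphism which erases $e$ and fixes $A$.

**Proposition 3** *Let $\mathcal F\subseteq\mathrm{FOMOD}$ be a fragment and let $L_e\in\mathcal L(\mathcal F)$. Then $L$ is defined by a sentence $\varphi^\pi$ without local or modular predicates, where $\varphi\in\mathcal F$ and $\pi$ is a placement for a frame $(m,\{k\},m)$ with $m>0$.* □

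**Theorem 1** *Let $\mathcal F$ be a fragment and let $\mathcal C$ be one of the five usual categories. Suppose one of the following holds:*

- *(a) $\mathcal C=\mathcal C_{lp}$.*
- *(b) $\mathcal C=\mathcal C_{all}$ and $\mathcal F\subseteq\mathrm{FOMOD}$.*
- *(c) $\mathcal F$ contains neither local nor modular predicates.*
- *(d) $\mathcal C=\mathcal C_{lm}$ and $\mathcal F$ does not contain both a modular quantifier and a local predicate.*

*Then $\mathcal L(\mathcal F)$ is a positive $\mathcal C$-variety if and only if $\mathcal L(\mathcal F)=\mathcal L(\mathcal G)$ for some $\mathcal C$-stable fragment $\mathcal G$. In case (b), one can take $\mathcal G\subseteq\mathrm{FOMOD}$. In cases (a), (c) and (d), the positive $\mathcal C$-variety generated by $\mathcal L(\mathcal F)$ is always defined by a $\mathcal C$-stable fragment.*

*Proof:* Sufficiency is Proposition 1. For the rest, let $\mathcal V$ be the positive $\mathcal C$-variety generated by $\mathcal L(\mathcal F)$. In case (b) we assume $\mathcal V=\mathcal L(\mathcal F)$. Define a set $\mathcal S$ of formulae according to the case:

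- (a) all formulae;
- (b) the FOMOD formulae without local or modular predicates;
- (c) all formulae without local or modular predicates;
- (d) all formulae without modular quantifiers, or all without local predicates, chosen so that $\mathcal F\subseteq\mathcal S$.

In each case $\mathcal S$ is a fragment which is closed under placements and satisfies condition 1 of Definition 3. Call a clean sentence $\psi\in\mathcal S$ *safe* if $\mathcal L(\langle\psi\rangle)\subseteq\mathcal V$. Choose a renamed copy of every safe sentence, with disjoint sets of variables for different copies. Let $\mathcal G\subseteq\mathcal S$ be the fragment generated by these copies.

*We have $\mathcal L(\mathcal G)\subseteq\mathcal V$.* It suffices to consider sentences of $\mathcal G$ which are heads. A head $\neg^j\alpha$ is a single path, so it lies in $\langle\psi\rangle$ for some copy $\psi$. In a head $\neg^jQ\,\theta$, every path contains $Q$, and $Q$ occurs in only one copy $\psi$. By Lemma 1, this head lies in $\langle\psi\rangle$ too.

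*The fragment $\mathcal G$ is $\mathcal C$-stable.* Let $\varphi\in\mathcal G$ be a sentence and let $\pi$ be a placement as in Definition 3. If $|D|>1$, then we are in case (b) or (c), so all numerical atoms of $\varphi$ are order predicates. Their rewriting depends only on the order of the places. Hence $\varphi^\pi$ also arises from a frame $(m,\{k\},n)$, where $k$ is the number of inner places. We may thus assume $D=\{k\}$.

Morphisms with common image length $k$ belong to $\mathcal C$, and the side condition of Proposition 2 holds by the choice of $\mathcal S$. Applying that proposition to $\mathcal G$ shows that a clean renaming of $\varphi^\pi$ is safe. Its copy is a variant of $\varphi^\pi$ in $\mathcal G$.

*We have $\mathcal L(\mathcal F)\subseteq\mathcal L(\mathcal G)$.* In cases (a), (c) and (d), apply Proposition 2 to $\mathcal F$ and the frame $(0,\{1\},0)$, for which $\varphi^\pi$ is a renaming of $\varphi$. In case (b), every $L\in\mathcal V$ satisfies $L_e\in\mathcal V=\mathcal L(\mathcal F)$. By Propositions 3 and 2, some safe sentence defines $L$.

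By Proposition 1, $\mathcal L(\mathcal G)$ is a positive $\mathcal C$-variety. It lies between $\mathcal L(\mathcal F)$ and $\mathcal V$, so it equals $\mathcal V$. □

Every fragment is closed under inverse length-preserving morphisms, by substitution of labels. Thus case (a) characterizes closure under residuals for all fragments.

In case (b), the morphisms used are all length-multiplying, except in the step from $L$ to $L_e$. This gives a Crane Beach property for a general class of fragments.

**Corollary 1** *Let $\mathcal F\subseteq\mathrm{FOMOD}$ be a fragment defining a positive $\mathcal C_{lm}$-variety. There is a $\mathcal C_{all}$-stable fragment $\mathcal G\subseteq\mathrm{FOMOD}$ such that $L\in\mathcal L(\mathcal G)$ if and only if $L_e\in\mathcal L(\mathcal F)$.*

*Proof:* Construct $\mathcal G$ as in case (b), with $\mathcal V=\mathcal L(\mathcal F)$. As before, $\mathcal G$ is $\mathcal C_{all}$-stable, $\mathcal L(\mathcal G)\subseteq\mathcal V$, and $L_e\in\mathcal V$ implies $L\in\mathcal L(\mathcal G)$. Conversely, $L\in\mathcal L(\mathcal G)$ implies $L_e\in\mathcal L(\mathcal G)$ by Proposition 1. □

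We now compare stability with the conditions of [9]. Write $\varphi\leadsto\psi$ if $\mu(\varphi)\in\mathcal F$ implies $\mu(\psi)\in\mathcal F$ for all contexts $\mu$. The fragment $\mathcal F$ is

- *suc-stable* if $\mathrm{suc}(x,y)\leadsto x=y,\ \max(x),\ \min(y)$, and $\min(x),\max(x)\leadsto\mathrm{empty}$;
- *mod-stable* if all remainders can be changed freely, and $\exists^{r\bmod q}x\,\varphi\leadsto\varphi,\ \neg\varphi$ whenever $x$ is not free in $\varphi$;
- *order-stable* if $x<y\leadsto x\le y$ and conversely;
- *MSO-stable* if $x\in X\leadsto x\in Y$ and $QX\varphi\leadsto QY\,QX\varphi$ for $Q\in\{\exists,\forall\}$.

**Corollary 2** ([9, Theorem 1], amended) *Let $\mathcal F$ be a suc-stable and mod-stable fragment whose set quantifiers bind single variables, and suppose $x\equiv r\pmod q\leadsto\mathrm{len}\equiv r\pmod q$. Let $\mathcal C$ be a category satisfying condition 1 of Definition 3. Unless $\mathcal C\subseteq\mathcal C_{lr}$, assume that $\mathcal F$ is order-stable and, if it contains a set quantifier, MSO-stable. Then $\mathcal F$ is $\mathcal C$-stable, and hence defines a positive $\mathcal C$-variety.*

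*Proof:* Take the variant of $\varphi^\pi$ with the original moduli and single set quantifiers, using $X$ itself as one of the $X_P$. Each of its paths arises from a path of $\varphi$ as follows. Replace the atom, change remainders, insert set quantifiers, and finally remove the quantifiers with outer places or turn them into negations. The last step concerns only quantifiers which bind nothing in the new atom. Every step is permitted by Definition 1 or by a hypothesis. If $\mathcal C\subseteq\mathcal C_{lr}$, there is only one inner place, so $<$ and $\le$ are never exchanged and no set variable is added. Now apply Lemma 1. □

The hypothesis on $\mathrm{len}$ is the second amendment. It is absent from the arXiv version of [9], but it cannot be dropped. Consider the negation-free existential first-order formulae whose only numerical predicates are $x\equiv r\pmod 2$. Their languages are closed under appending letters. Let $L$ consist of the words over $\{a,b\}$ with an $a$ at an even position. Then $L$ is definable, but $La^{-1}$ is not, since it contains $b$ and not $bb$. Length predicates are standard in this setting; see [4].

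## 4. A Variety Beyond the Earlier Criterion

Write $u\preceq v$ if every factor of length two of ${\vdash}u{\dashv}$ occurs in ${\vdash}v{\dashv}$, where $\vdash$ and $\dashv$ are end markers. Let $\mathcal W$ be the class of languages which are upward closed for $\preceq$. It shows that the conditions of [9] are not necessary, even up to equivalence of fragments.

**Proposition 4** *The class $\mathcal W$ is defined by a $\mathcal C_{lp}$-stable fragment. It is not defined by any fragment which is both suc-stable and mod-stable.*

*Proof:* The languages of $\mathcal W$ are the finite unions of finite intersections of $\{1\}$, $aA^*$, $A^*a$ and $A^*abA^*$, where $1$ is the empty word. They are definable in the fragment generated by
$$\mathrm{empty},\qquad \exists z\,\min(z),\qquad \exists z'\,\max(z'),\qquad \exists x\,\exists y\;\mathrm{suc}(x,y).$$
Conversely, every sentence of this fragment is upward closed. Indeed, the scope of $\exists x$ depends only on the label of $x$, the label of its successor if there is one, and the set of letters in the word, and the dependence is monotone. The other heads are immediate. Since $\preceq$ is compatible with concatenation, $\mathcal W$ is closed under residuals. Theorem 1(a) gives the first claim.

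Suppose $\mathcal L(\mathcal G)=\mathcal W$, where $\mathcal G$ is suc-stable and mod-stable. On nonempty words, ordinary and set quantifiers which bind nothing can be ignored. If $\mathcal G$ contained a modular quantifier, the first one on a path would allow us to test whether the number of $a$'s is $1$ modulo $q$, or to test the negation. This separates the $\preceq$-equivalent words $bab$ and $babab$.

Next, suppose an ordinary quantifier acts universally, taking the negations above it into account. Then some sentence of $\mathcal G$ says on nonempty words that there is no $a$. This contradicts $b\preceq bab$. So all ordinary quantifiers act existentially.

Now consider a path $\rho\alpha$ of a sentence of $\mathcal G$. We may add conditions on the labels of the variables of $\alpha$. Let $x,y$ be distinct variables.

- If $\alpha$ is $x<y$ or $x\le y$, we can separate the equivalent words $cacbc$ and $cbcac$.
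- If $\alpha$ is modular, we can separate two of the equivalent words $c^iac^j$ with $i,j\ge2$.
- If $\alpha$ is $\mathrm{suc}(x,y)$ and $\rho$ has an even number of negations, suc-stability gives $\exists x\exists y\,(x=y\wedge\max(x)\wedge\min(y))$. This holds in $a$ but not in $aa$, although $a\preceq aa$.
- If $\alpha$ is $\mathrm{suc}(x,y)$ and the number of negations is odd, we get $\exists x\exists y\,(\neg\,x=y\wedge\lambda(x)=a\wedge\lambda(y)=a)$. This separates $babab$ from $bab$.

Each case is a contradiction. All remaining atoms are preserved by the bijection between $cabc$ and $cbac$ which exchanges the middle positions. So $\mathcal G$ does not define $A^*abA^*\in\mathcal W$. □

## 5. Finite-State Fragments

A fragment is *finite-state* if its paths which do not end in a label predicate form a regular language over a finite set of symbols. By Lemma 1, an automaton for this language determines the fragment. Two-variable first-order logic $\mathrm{FO}^2[<]$ is an example.

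Theorem 1 allows a change of fragment, and it gives no algorithm. The next theorem shows that no algorithm exists.

**Theorem 2** *From a two-counter machine $M$ one can compute a finite-state fragment $\mathcal F_M$ with the following properties:*

1. *If $M$ halts and accepts, then $\mathcal L(\mathcal F_M)$ is the class of all regular languages.*
2. *If $M$ halts and rejects, then $\mathcal L(\mathcal F_M)$ is closed under none of the following: residuals, complement, shuffle, concatenation, inverse length-multiplying morphisms.*

*Consequently, each of these closure properties is undecidable for finite-state fragments. For every category $\mathcal C$, it is undecidable whether a finite-state fragment defines a positive $\mathcal C$-variety.*

The full proof is in Appendix D. The difficulty is that a fragment cannot force its formulae to perform a test, since any atom may be replaced by $\top$. We use modular quantifiers to enforce tests. If no set which can be described below $\exists^{r\bmod q}z$ has size $r$ modulo $q$, then the quantified formula is false whatever else it contains. A sequence of such quantifiers follows the run of $M$, and full monadic second-order logic becomes available at the accepting state.

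## 6. Conclusion

Closure under placements is sufficient for a fragment to define a positive $\mathcal C$-variety. Up to equivalence, it is also necessary in the cases of Theorem 1. These include closure under residuals for all fragments, and positive varieties in the classical sense for all fragments of FOMOD. The property itself is undecidable for finite-state fragments.

We have not proved the converse outside cases (a) to (d). The main missing cases involve local or modular predicates, either for $\mathcal C_{ne}$ and $\mathcal C_{lr}$, or for $\mathcal C_{all}$ in the presence of set quantifiers. Also, the proof of Theorem 2 needs modular quantifiers and unbounded quantifier depth. We do not know whether the problem is decidable for fragments of plain first-order logic, or for fragments generated by finitely many formulae.

# Appendix

## A. Proof of Proposition 1

Closure under finite unions and intersections follows from Definition 1. Let $\varphi\in\mathcal F$ be a sentence, let $h:B^*\to A^*$ be in $\mathcal C$, and let $u,v\in A^*$. Since $\mathcal C$ contains the identities, it suffices to define $h^{-1}(u^{-1}L_A(\varphi)v^{-1})$ in $\mathcal F$. This is trivial if $h$ erases every letter. Otherwise, take the frame of $u,h,v$. For $P=(k,d)$, let $B_P$ be the set of letters whose image has length $k$.

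Let $\theta$ be a subformula of $\varphi$. Let $\sigma$ assign a place to each free first-order variable and a set of outer places to each free set variable. We define a formula $\theta_\sigma$ together with a placement of its quantifiers. The construction commutes with Boolean connectives and leaves constants and numerical atoms unchanged.

If $\sigma(x)$ is outer, then $\lambda(x)=a$ and $x\in X$ are replaced by their truth values, which are read from $u$, $v$ and $\sigma$. If $\sigma(x)=P=(k,d)$, then $x\in X$ is kept, and $\lambda(x)=a$ becomes $\lambda(x)\in\{b\in B_P\mid\text{the $d$-th letter of $h(b)$ is }a\}$.

For the quantifiers, abbreviate $\theta_P=\theta_{\sigma[x\mapsto P]}$. For inner $P$, put
$$\theta_P^\wedge=\bigl(\lambda(x)\in B_P\wedge\theta_P\bigr),\qquad \theta_P^\vee=\bigl(\lambda(x)\in B\setminus B_P\vee\theta_P\bigr).$$
For outer $P$, let both be $\theta_P$. Now define
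$$(\exists x\,\theta)_\sigma=\bigvee_P\exists x\,\theta_P^\wedge,\qquad(\forall x\,\theta)_\sigma=\bigwedge_P\forall x\,\theta_P^\vee,$$
$$(\exists^{r\bmod q}x\,\theta)_\sigma=\bigvee_f\bigwedge_P\exists^{r\bmod q}x\,\theta_P^\wedge.$$
Here $P$ ranges over all places, and the quantifier indexed by $P$ gets the place $P$. The index $f$ ranges over the maps from places to $\{0,\dots,q-1\}$ such that $\sum_Pf(P)\equiv r\pmod q$ and $f(P)\le1$ for outer $P$. The modular quantifier indexed by $f$ and $P$ gets the new remainder $f(P)$ if $P$ is inner. If $P$ is outer, it gets the sign $+$ for $f(P)=1$ and $-$ for $f(P)=0$. If there is only one place, then $f(P)\equiv r$, as Definition 2 requires.

Finally, put $(\exists\bar X\,\theta)_\sigma=\bigvee_\tau\exists\bar X\,\theta_\tau$ and $(\forall\bar X\,\theta)_\sigma=\bigwedge_\tau\forall\bar X\,\theta_\tau$. Here $\tau$ is obtained from $\sigma$ by choosing sets of outer places for $\bar X$ in all possible ways.

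Let $\varphi'=\varphi_\emptyset$ and let $\pi$ be the resulting placement. Every path of $\varphi'$ is derived from a path of $\varphi$, so $\varphi'\in\mathcal F$.

For correctness, consider a valuation in $w$ which puts each $x$ with inner place $P=\sigma(x)$ at a position $i_x$ with label in $B_P$. Together with $\sigma$, it determines a valuation in $u\,h(w)\,v$. Such an $x$ is put at $\langle i_x,P\rangle$, and a variable with an outer place is put at that place. The set $X$ consists of $\sigma(X)$ and all existing positions $\langle i,P\rangle$ with $i\in X_P$.

We claim that $\theta$ holds in $u\,h(w)\,v$ if and only if the rewriting of $\theta_\sigma$ by $\pi$ holds in $w$. For numerical atoms this is (∗), which applies by condition 1 of Definition 3. For the other atoms it is immediate. The quantifier steps follow because every position of $u\,h(w)\,v$ is represented exactly once, and every set of positions is represented. In the modular case, $f(P)$ is the number of satisfying positions with place $P$, taken modulo $q$.

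Thus $(\varphi')^\pi$ defines the required language. By stability, $\mathcal F$ contains a variant of it. □

In Appendix C we use the following extension, which has the same proof. At each occurrence of a quantifier, we may let $P$ range over only some of the places. Then $(\varphi')^\pi$ evaluates $\varphi$ in $u\,h(w)\,v$ with that quantifier restricted to positions having these places.

## B. Proof of Proposition 2

Let $\chi\in\langle\psi\rangle$ be a sentence and let $A$ be an alphabet. Since $\psi$ is clean, every quantifier of $\chi$ stems from a unique quantifier occurrence in $\varphi$.

**Normalization.** Replace the scope $\theta$ of each ordinary or modular quantifier on $x$ by $\bigvee_{a\in A}(\lambda(x)=a\wedge\theta_a)$. Here $\theta_a$ is obtained by evaluating all label predicates on $x$ for the letter $a$. Then write all scopes, and $\chi$ itself, as positive combinations of heads, and evaluate negated constants. This preserves $L_A(\chi)$ and membership in $\langle\psi\rangle$. Label predicates now occur only unnegated and directly below the quantifier of their variable.

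**The words.** Let $N$ be a positive multiple of all moduli in $\varphi$. The alphabet $\Gamma$ consists of the letters $(a,d)$ for $a\in A$ and $1\le d\le k$, a letter $c_P$ for each outer place $P$, and *spare* letters $s_1,\dots,s_N$. Put
$$h(a)=(a,1)\cdots(a,k),\qquad u=c_{\mathsf l_1}\cdots c_{\mathsf l_m},\qquad v=c_{\mathsf r_1}\cdots c_{\mathsf r_n}.$$
We attach the word $s_1\cdots s_N$ as follows:

- in front of $u$, if $m>0$;
- behind $v$, if $m=0$ and $n>0$;
- in front of $u$, if $m=n=0$, $k>1$ and $\varphi$ uses a modular quantifier.

In the remaining cases we attach nothing. There are then no outer places, and every modular quantifier keeps its remainder.

Property (∗) remains true for every atom whose replacement is not a constant. Indeed, order and successor between places are unaffected, and positions and lengths change by $0$ or $N$. The atom $\min(x)$ has a nonconstant replacement only if $m=0$, the atom $\max(x)$ only if $n=0$, and $\mathrm{empty}$ only if $m=n=0$. So the first two attachments are harmless. In the third case $\varphi$ has no local predicates, by assumption.

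**Guarded quantifiers.** Let $\Gamma_P=\{c_P\}$ for outer $P$, and $\Gamma_P=A\times\{d\}$ for $P=(k,d)$. The *guarded version* of a quantifier of $\varphi$ with place $P$, applied to $\theta$, is the corresponding formula among
$$\exists x\,(\lambda(x)\in\Gamma_P\wedge\theta),\qquad\forall x\,(\lambda(x)\in\Gamma\setminus\Gamma_P\vee\theta),$$
$$\exists^{r\bmod q}x\,\bigl(\lambda(x)\in S\vee(\lambda(x)\in\Gamma_P\wedge\theta)\bigr).$$
Here $S$ is a set of $(r-s)\bmod q$ spare letters. The number $s$ is the new remainder if $P$ is inner, it is $1$ for the sign $+$, and it is $0$ for the sign $-$. If no spare letters were attached, then $S$ is empty. Negations and set quantifiers are their own guarded versions.

Consider these formulae in $u\,h(w)\,v$. For inner $P$, the guarded quantifier ranges over the positions $\langle i,P\rangle$, and in the modular case it tests for the remainder $s$. For outer $P$, it evaluates $\theta$ at the unique position of $c_P$, and it negates the result if the sign is $-$.

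**The translation.** We translate $\chi$ into a sentence $\tilde\chi$ which uses the variable names of $\varphi$. The translation commutes with $\vee$ and $\wedge$ and fixes constants. It sends $\lambda(x)=a$ to $\lambda(x)=(a,d)$, where $(k,d)$ is the place of $x$.

Consider any other head $\neg^j\alpha$ or $\neg^jQ\,\theta$. Let $o$ be the occurrence in $\varphi$ from which the nearest quantifier above this head stems. If there is none, let $o$ be a point above the root. By Lemma 1, the head stems from a node $o'$ of $\varphi$ below $o$. This node is an atom which is rewritten to $\alpha$, or the quantifier which gives $Q$.

Apart from $\vee$ and $\wedge$, the symbols strictly between $o$ and $o'$ are negations, quantifiers with outer places, and ordinary quantifiers with inner places which were deleted by (D1) or (D2). The number of negations and minus signs among them is $j$. Discard the deleted quantifiers. Apply the guarded versions of the remaining symbols, in their original nesting, to the atom $o'$, or to the guarded version of $o'$ with scope $\tilde\theta$. This is the translation of the head.

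A path of $\tilde\chi$ ending in a plain atom is derived from a path of $\varphi$ by (D2). Any other path ends in an atom $o'$ with a nonconstant replacement $\alpha$. Every variable of $o'$ with an inner place also occurs in $\alpha$. Since $\chi$ is a sentence, the quantifier of such a variable was not discarded. Quantifiers with outer places and set quantifiers are never discarded. So this path is derived by (D1), and the variables of $o'$ are bound by the same occurrences as in $\varphi$. Therefore $\tilde\chi$ is a sentence of $\mathcal F$.

**Correctness.** We regard valuations as giving values to quantifier occurrences. A valuation in $w$ *matches* one in $u\,h(w)\,v$ if the following hold:

- a variable with inner place $P$ and value $i$ has the value $\langle i,P\rangle$;
- a variable with outer place $P$ is at the letter $c_P$;
- $i\in X_P$ if and only if $\langle i,P\rangle\in X$.

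By induction, each head has the same truth value as its translation under matching valuations. For atoms we use (∗) and the last matching condition. For ordinary and modular quantifiers we use the description of the guarded versions. For set quantifiers, note that every set $X$ matches some tuple $(X_P)_P$, and every tuple matches some set. Membership of outer or spare positions in $X$ is never tested. Hence
$$L_A(\chi)=h^{-1}\bigl(u^{-1}L_\Gamma(\tilde\chi)\,v^{-1}\bigr).\qquad\square$$

## C. Proof of Proposition 3

Let $\varphi\in\mathcal F$ define $L_e$. Let $c$ be its quantifier depth, with outermost quantifiers at depth 1, and let $q\ge1$ be a common multiple of its moduli.

Every subformula of $\varphi$ defines a regular language of words in which the positions of the free variables are marked. So there are $p,t\ge1$ such that exchanging the unmarked factors $e^t$ and $e^{t+p}$ never changes the truth value of a subformula. By enlarging $t$, we may assume that $pq$ divides $t$. Put
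$$R_i=3(c+1-i)\,t\quad(0\le i\le c),\qquad m=R_0,$$
$$u=v=e^m,\qquad h(a)=e^m\,a\,e^{m+q-1}.$$
The common image length $k=2m+q$ is divisible by $q$. A word $w=a_1\cdots a_\ell$ is in $L$ if and only if $W=u\,h(a_1)\cdots h(a_\ell)\,v$ satisfies $\varphi$.

Call the $\ell+1$ boundaries between these factors *cuts*. The *$i$-zone* of a cut consists of the $R_i$ positions on each side of it. The $0$-zones are pairwise disjoint and contain only the letter $e$. Let $Z_i$ be the union of all $i$-zones.

We claim that restricting every quantifier of depth $i$ to the complement of $Z_i$ does not change the truth value of $\varphi$ in $W$. Consider a subformula $Qx\,\theta$ at depth $i$, and suppose that the variables bound above it respect their restrictions. Then none of them lies in $Z_{i-1}$.

Let $I$ be the $i$-zone of a cut, and let $J$ consist of the next $t$ positions to its right. The interval $I\cup J$ lies in the $(i-1)$-zone, with at least $t$ further positions of that zone on each side. All these positions carry unmarked letters $e$. By the choice of $p$ and $t$, the truth value of $\theta$ for $x\in I\cup J$ depends only on $x$ modulo $p$.

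Every residue modulo $p$ occurs in $J$, and $J$ is disjoint from $Z_i$. Hence excluding $I$ does not affect an ordinary quantifier. Every residue occurs $2R_i/p$ times in $I$, and this number is a multiple of $q$. Hence excluding $I$ does not affect a modular quantifier. The claim follows by induction on subformulae.

Membership in $Z_i$ depends only on the place of a position in the frame $(m,\{k\},m)$. The restricted construction of Appendix A therefore gives a sentence $\varphi'\in\mathcal F$ and a placement $\pi$ such that $(\varphi')^\pi$ defines $L$. This placement never uses $\mathsf l_m$, $\mathsf r_1$, $(k,1)$ or $(k,k)$. So every successor atom becomes an equality or a constant. The other local predicates become constants because $m>0$. The modular predicates become constants because $q$ divides $k$. □

## D. Proof of Theorem 2

We use the following published results.

1. Two-counter machines simulate Turing machines [12]. In particular, no algorithm separates the machines which halt and accept from those which halt and reject, when started with both counters zero.
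2. Every regular language is definable by a first-order formula over $<$ preceded by one existential set quantifier [17]. Over linear orders with unary predicates, three variables suffice for first-order sentences [8].
3. If a language is definable in first-order logic over $<$ with modular quantifiers of moduli 2 and 3, then the order of every group in its syntactic monoid divides a power of 6 [16]. In particular, such a subset of $a^*$ is ultimately periodic with a period which is a power of 6.

Let $\Pi$ be the set of paths without free variables over the symbols $\neg,\exists z_1,\exists z_2,\exists z_3,\exists X$ and the atoms $\top$, $z_i<z_j$, $z_i\in X$. Let $\Pi_0$ be its part without $X$. By the second result, $\langle\Pi\rangle$ defines all regular languages and $\langle\Pi_0\rangle$ defines all finite languages.

**Gates.** A *gate* is a quantifier $\exists^{r\bmod q}z$ together with a finite set of *side paths*. Consider a word $a^n$ with $n>0$ divisible by 6, and fix values for the other free variables. All label predicates are constant on this word. A *side set* is a set of values of $z$ defined by a formula whose paths are derived from the side paths. The gate is *open* if some side set has size $r$ modulo $q$, and *closed* otherwise.

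In the following table, $x$ is a variable and $t$ has the form $x'+1$ or $x'-1$ for another variable $x'$. We write $z'\ne t$ for $\neg\,\mathrm{suc}(x',z')$ or $\neg\,\mathrm{suc}(z',x')$, respectively. The quantifier is $\exists^{2\bmod3}z$ for Pos, and $\exists^{1\bmod2}z$ for all other gates.

| Gate | Side paths | Assuming | Open if and only if |
|---|---|---|---|
| $\mathrm{Even}(x)$ | $z<x$ | | $x$ is even |
| $\mathrm{Odd}(x)$ | $z\le x$ | | $x$ is odd |
| $\mathrm{Left}(x,t)$ | $\exists z'\,z\le z'$; $\ \exists z'\,z'\le x$; $\ \exists z'\,z'\ne t$ | $x$ even, $t\ne n$ | $x=t$ |
| $\mathrm{Right}(x,t)$ | $\exists z'\,z'\le z$; $\ \exists z'\,x\le z'$; $\ \exists z'\,z'\ne t$ | $x$ odd, $t\ne1$ | $x=t$ |
| $\mathrm{Zero}(x)$ | $\exists z'\,z'\le z$; $\ \exists z'\,z'\ne x-1$ | | $x=2$ |
| $\mathrm{Pos}(x)$ | $\min(z)$; $\ \mathrm{suc}(z,x)$ | $x\ge2$ | $x>2$ |

To verify the last column, we list the side sets other than $\emptyset$ and $[1,n]$. For Even and Odd they are $[1,x-1]$ and $[1,x]$, respectively.

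For Left, put the scope of $\exists z'$ into disjunctive normal form. A conjunction involving $z$ defines the interval $[1,\max I]$, where $I$ is one of $[1,n]$, $[1,x]$, $[1,n]\setminus\{t\}$ and $[1,x]\setminus\{t\}$. These intervals form a chain, so unions and intersections give nothing new. Under the stated assumptions, the only possible odd size is $x-1$, and it occurs exactly when $t=x$.

The gate Right is symmetric. Its sizes are $n-x+1$, which is even, and also $n-x$ when $t=x$. For Zero, the only further side set is $[2,n]$, which occurs exactly when $x=2$. For Pos, the further side sets are the nonempty subsets of $\{1,x-1\}$.

If a gate is open under the stated assumptions, a fixed formula $\gamma$ defines a side set of the required size. For Even and Odd, $\gamma$ is the side path. For Pos, it is the disjunction of the two side paths. For the other gates, it is the conjunction of the listed literals under a single $\exists z'$.

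**The fragment.** A counter value $c_i$ is represented by $x_i=2c_i+2$. A *move* is a quantifier $\exists^{1\bmod2}$ on $x_1$, $x_2$ or $y$. For $\varepsilon=\pm1$, let $\mathrm{Step}(i,\varepsilon)$ be the sequence
$$\exists^{1\bmod2}y,\ \ \mathrm{Odd}(y),\ \ \mathrm{Right}(y,x_i+\varepsilon),\ \ \exists^{1\bmod2}x_i,\ \ \mathrm{Even}(x_i),\ \ \mathrm{Left}(x_i,y+\varepsilon).$$
A *control sequence* starts with
$$\exists^{1\bmod2}x_1,\ \ \mathrm{Zero}(x_1),\ \ \exists^{1\bmod2}x_2,\ \ \mathrm{Zero}(x_2)$$
and then follows the control graph of $M$. An increment of counter $i$ contributes $\mathrm{Step}(i,1)$. An instruction which tests counter $i$ and decrements it if it is nonzero contributes $\mathrm{Zero}(x_i)$ on its zero branch. On its other branch it contributes $\mathrm{Pos}(x_i)$ followed by $\mathrm{Step}(i,-1)$. Prefixes of control sequences are control sequences too.

We identify a control sequence with its sequence of quantifiers. This loses no information, because the two branches of a test begin with different quantifiers. Let $\mathcal F_M$ be generated by the following paths:

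- (i) $\sigma p$, where the control sequence $\sigma$ ends in a gate and $p$ is one of its side paths;
- (ii) $\sigma p$, where the control sequence $\sigma$ reaches the accepting state and $p\in\Pi$;
- (iii) $Qp$, where $Q$ is $\exists^{1\bmod2}z$, $\exists^{1\bmod3}z$ or $\exists^{2\bmod3}z$, and $p\in\Pi$;
- (iv) $\exists^{2\bmod3}z\,\forall z'\,z\le z'$;
- (v) $\exists^{0\bmod5}z\,\top$;
- (vi) the paths of $\Pi_0$.

These form a regular language. Derivation can be carried out by a finite transducer, so an automaton for $\mathcal F_M$ can be computed from $M$. Note that moves and gates are never deleted by (D1) or (D2).

In a formula of $\mathcal F_M$, the scope of a gate is a positive combination of two kinds of heads. The first kind comes from its side paths. The second kind begins with the next move or gate, or comes from $\Pi$. On $a^n$, heads of the second kind do not depend on $z$. Hence the scope defines a side set, and *a formula beginning with a closed gate is false*.

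Suppose that $M$ halts. Call $n$ *large* if $6$ divides $n$ and $n>2c+2$ for every counter value $c$ in the run. Induction along the run, using the table, gives the following.

**(†)** Let $n$ be large. If the moves of a control sequence are given values for which all its gates are open, then the sequence follows the run of $M$, and $x_i=2c_i+2$ after every instruction. Along the run, there is exactly one such value for each move.

The assumptions of the table hold in this induction. The target of Right is at least 3, because a decrement is preceded by Pos. The target of Left represents a counter value of the run, so it is less than $n$.

**The accepting case.** Let $K\subseteq A^*$ be regular, and let $\theta\in\langle\Pi\rangle$ define it. Put
$$\mathrm{first}_a(z)=\bigl(\lambda(z)=a\wedge\forall z'\,(z\le z'\vee\lambda(z')\in A\setminus\{a\})\bigr).$$
The following sentences belong to $\mathcal F_M$:

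- $Q\,\theta$, for the three quantifiers $Q$ in (iii);
- $\exists^{2\bmod3}z\,\bigl((\mathrm{first}_a(z)\vee\mathrm{first}_b(z))\wedge\theta\bigr)$, for distinct $a,b\in A$;
- the sentence which follows the control sequence of the run and ends in $\theta$, where the scope of each gate is the conjunction of its formula $\gamma$ with the rest.

Each of them implies $\theta$, since all their remainders are nonzero. Conversely, a word of $K$ satisfies a sentence of the first kind if its length is not divisible by 6. It satisfies one of the second kind if it contains two different letters. By (†), it satisfies the last sentence if it is $a^n$ with $n$ large. Only finitely many words of $K$ remain, and they form a language definable by (vi). Hence $K\in\mathcal L(\mathcal F_M)$. Every definable language is regular, so this proves the first assertion.

**The rejecting case.** Let $\chi\in\mathcal F_M$ be a sentence. We examine its heads on the words $a^n$ with $n$ large.

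Consider a head beginning with a quantifier from (iii). Its scope defines $\emptyset$ or $[1,n]$, or possibly $\{1\}$ in the case of $\exists^{2\bmod3}z$. So the head is false. A head coming from (v) is equivalent to $\top$ or to "$5$ divides $n$". A head coming from (vi) is first-order.

In a head beginning with a move, replace all subformulae coming from $\Pi$ by $\bot$. This does not change its truth value. To see this, argue by induction on subformulae, for values of the preceding moves which open all preceding gates. At a closed gate, both versions are false. At an open gate or a move, the induction hypothesis applies. By (†), the accepting state is never reached with all gates open. The resulting sentence is first-order with modular quantifiers of moduli 2 and 3.

Thus, for large $n$, the sentence $\chi$ is equivalent to a positive combination of "$5$ divides $n$" and sentences covered by the third cited result. Choose a power $N$ of 6 such that the latter are constant on all sufficiently large multiples of $N$. If $\chi$ holds for infinitely many multiples of $N$ which are not divisible by 5, then it holds for almost all multiples of $5N$. Since $N$ is coprime to 5, neither
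$$K=\{a^n\mid n\equiv1\pmod5\}$$
nor the complement of $(a^5)^*$ belongs to $\mathcal L(\mathcal F_M)$.

On the other hand, $(a^5)^*$ and $\{a\}$ are definable by (v) and (vi). The language $K$ is the residual $(a^4)^{-1}(a^5)^*$. It is also both the shuffle and the concatenation of $(a^5)^*$ with $\{a\}$. Finally, $\{(ab)^n\mid n\equiv1\pmod5\}$ is definable by a sentence of the second kind above, and its inverse image under $a\mapsto ab$ is $K$. This proves the second assertion.

The undecidability statements now follow from the first cited result. □
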